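\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\kappa{\varkappa}
\def\F{\,{}_2F_1}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcounter{sec}
\renewcommand{\theequation}{\arabic{sec}.\arabic{equation}}
\newcommand{\Sec}[1]{\bigskip\addtocounter{sec}{1}\setcounter{equation}{0}%
{\large\bf \S\arabic{sec}. #1}\par\nopagebreak\bigskip}

\begin{document}

\begin{center}
{\Large\bf The exact range of positivity of the dual convolution
for Jacobi functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Flensted-Jensen and Koornwinder proved in 1979 that for
$\alpha\ge\beta\ge-1/2$ a product of two Jacobi functions has a nonnegative
Jacobi transform. We find all pairs $(\alpha,\beta)$ with this property.
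This is the continuous counterpart of Gasper's linearization theorem
for Jacobi polynomials.

On the continuous spectrum positivity holds if and only if
$\alpha\ge-1/2$ and $\beta\ge-1/2$. If the discrete spectrum is included,
one must remove from this quadrant the part lying above an explicit algebraic
curve. The proof rests on a quadratic identity connecting the triple product
integrals for $(\alpha,\beta)$ and $(\beta,\alpha)$. It follows from a
difference equation whose shifts are transversal to the continuous spectrum,
and it allows us to control the zeros of both integrals.
}

\bigskip

{\bf 0.1. Products of Jacobi functions.}
Let $\alpha>-1$ and $\alpha+\beta+1>0$. Put
$$
b=\tfrac12(\alpha+\beta+1),\qquad c=\tfrac12(\alpha-\beta+1),\qquad
dm(x)=x^\alpha(1+x)^\beta\,dx .
$$
The {\it Jacobi functions} are
$$
\Phi_s(x)=\F(b+s,b-s;\alpha+1;-x),\qquad x\ge0 .
$$
In the notation of \cite{K3},
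$\Phi_{i\lambda/2}(\sinh^2r)=\varphi^{(\alpha,\beta)}_\lambda(r)$.
The {\it spectrum} is the set
$$
\Sigma=i\R\cup\{s_j:\ j=0,1,\dots;\ s_j<0\},\qquad s_j:=c+j .
$$
Its discrete part is nonempty exactly when $\beta>\alpha+1$.
Any $f\in L^2(dm)$ has an expansion, convergent in $L^2$,
\begin{equation}
f=\int_\Sigma \widehat f(s)\,\Phi_s\,d\pi(s),\qquad
\widehat f(s)=\int_0^\infty f\,\Phi_s\,dm .
\label{inv}
\end{equation}
The Plancherel measure $\pi$ has a positive density of polynomial growth on
the upper imaginary half-axis and positive masses at the points $s_j<0$,
see \cite{K3}, \S2.

The coefficients in the expansion of a product $\Phi_t\Phi_u$ are the
integrals
\begin{equation}
I(s,t,u)=\int_0^\infty\Phi_s\,\Phi_t\,\Phi_u\,dm .
\label{I}
\end{equation}
The assumption $b>0$ is the condition for their absolute convergence on
$\Sigma^3$. The function $I$ is the kernel of the {\it dual convolution},
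the operation on $\widehat f_1,\widehat f_2$ that corresponds to the product
$f_1f_2$. Our problem is to decide when $I\ge0$.

For Jacobi polynomials the same problem was solved completely by Gasper
\cite{Gas} in 1970; Kahler \cite{Kah} gives a shorter proof and further
references. For Jacobi functions, Flensted-Jensen and Koornwinder \cite{FK}
deduced $I\ge0$ from an addition formula, under the assumption
$\alpha\ge\beta\ge-1/2$. If $\alpha=\beta$ or $\beta=-1/2$, then $I$ is a
quotient of products of $\Gamma$-functions, see Mizony \cite{Miz} for the
first cases, Halln\"as and Ruijsenaars \cite{HR}, and the discussion in
\cite{K4}. As far as I know, the exact range has not been determined.

A related result concerns Laguerre polynomials. Askey and Gasper \cite{AG}
showed that the integrals
\begin{equation}
\int_0^\infty L_j^\alpha(x)L_k^\alpha(x)L_l^\alpha(x)\,x^\alpha e^{-2x}dx
\label{lag}
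\end{equation}
are nonnegative for $\alpha\ge\alpha_0:=(\sqrt{17}-5)/2=-0.438\ldots$
Another proof is due to Gillis, Reznick and Zeilberger \cite{GRZ}.
For $\alpha\ge0$ Koornwinder \cite{K2} obtained this from an addition formula.

\smallskip

{\bf 0.2. Results and contents.}

{\sc Theorem A.} {\it The following conditions are equivalent:

{\rm (i)} $I(s,t,u)\ge0$ for all $s,t,u\in i\R$;

{\rm (ii)} $I(s,t,u)\ge0$ for all $s,t\in\Sigma$ and $u\in i\R$;

{\rm (iii)} $\alpha\ge-1/2$ and $\beta\ge-1/2$.}

\smallskip

{\sc Theorem B.} {\it The kernel $I$ is nonnegative on the whole of
$\Sigma^3$ if and only if $\alpha\ge-1/2$, $\beta\ge-1/2$, and either
$\beta\le\alpha+3$ or}
\begin{equation}
q(\alpha,\beta):=(\alpha^2+5\alpha+2)(\beta-1)^2
-3\alpha(\alpha+1)(\beta-1)-2(\alpha+1)^2\ge0 .
\label{q}
\end{equation}

For $\alpha\ge\alpha_0$ the last alternative imposes no restriction.
For $-1/2\le\alpha<\alpha_0$ it says that $\beta\le\beta_*(\alpha)$, where
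$\beta_*(\alpha)$ is the larger root of $q(\alpha,\cdot)$, see 5.1. We have
$\beta_*(-1/2)=3$, and $\beta_*(\alpha)\to\infty$ as $\alpha\to\alpha_0$.

\smallskip

{\sc Remark.} Substituting $x/\beta$ for $x$ and letting $\beta\to\infty$ in
Theorem B, we recover the theorem on the integrals (\ref{lag}). Neither that
theorem nor the theorem of \cite{FK} is used below.

\smallskip

{\sc Remark.} For $\alpha=n/2-1$, $\beta=k/2-1$, formula (\ref{inv}) is the
spectral expansion of ${\rm O}(k)\times{\rm O}(n)$-invariant functions on the
hyperboloid $|x|^2-|y|^2=1$ in $\R^k\times\R^n$, where $k+n\ge3$. Thus the dual
convolution is positive for all $n\ge2$. For the de Sitter spaces ($n=1$) it
is positive exactly in dimensions $k\le8$.

\smallskip

In \S1 we remove $\Gamma$-factors from $I$ and obtain an entire function $A$.

In \S2 we derive difference equations for $I$.

In \S3 we find the asymptotics of $A$ and prove the quadratic identity.

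In \S4 we prove that (iii) implies (ii). The difference equations lead
away from the continuous spectrum, so induction is not available there.
It is replaced by a deformation argument for the zeros of $A$ in a half-strip.

In \S5 we treat triples of points of the discrete spectrum.

In \S6 we prove that (i) implies (iii) and collect the results.

\smallskip

{\bf 0.3. Notation.} We put
$$
\delta=\beta-\alpha=1-2c,\qquad g=b-1,\qquad
\kappa(\beta)=\frac{\Gamma(\beta)}{\Gamma(2\beta)}
=\frac{2^{1-2\beta}\sqrt\pi}{\Gamma(\beta+1/2)} .
$$
Note that $b+c=\alpha+1$, $b-c=\beta$, and $\kappa(\beta)>0$ for
$\beta>-1/2$. Signs $\pm$ inside a $\Gamma$-function indicate the product over
all choices; thus $\Gamma(b\pm s\pm t\pm u)$ has 8 factors. Finally,
$$
R(v)=\prod_{\pm,\pm}(v\pm t\pm u)=v^4-2v^2(t^2+u^2)+(t^2-u^2)^2 .
$$

\Sec{Preliminaries}

In \S\S1--3 the parameters $\alpha,\beta$ may be complex, with $\Re\alpha>-1$
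and $\Re b>0$. There the word ``generic'' means ``outside a countable union
of hypersurfaces''.

\smallskip

{\bf 1.1. Standard formulas.} Set
$$
p=x(1+x),\qquad \tau=\alpha+1+(2b+1)x,\qquad D=p\frac d{dx},\qquad
L=p\frac{d^2}{dx^2}+\tau\frac d{dx}.
$$
Then $L\Phi_s=\lambda_s\Phi_s$, where $\lambda_s=s^2-b^2$. If $2s\notin\Z$,
then for $x>1$ the function $\Phi_s$ is a sum of two terms of the form
$x^{-b\pm s}\times$(a power series in $1/x$). Hence (\ref{I}) converges for
\begin{equation}
|\Re s|+|\Re t|+|\Re u|<\Re b .
\label{conv}
\end{equation}
Euler's transformation gives
\begin{equation}
\Phi_{s_j}(x)=(1+x)^{-\beta}\F(-j,\,j+1-\delta;\,\alpha+1;\,-x)
=O(x^{s_j-b}),\qquad x\to\infty .
\label{disc}
\end{equation}

We need two known formulas, which can be found in \cite{Ner}, Theorem 2.1 and
Lemma 4.1. The first is
\begin{equation}
x\Phi_s=k(s)(\Phi_{s+1}-\Phi_s)+k(-s)(\Phi_{s-1}-\Phi_s),\qquad
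k(s)=\frac{(b+s)(c+s)}{2s(2s+1)} .
\label{x}
\end{equation}
The second, valid for $\Re(\sigma-b)>|\Re s|$, is
\begin{equation}
\int_0^\infty(1+x)^{-\sigma}\Phi_s\,dm=
\frac{\Gamma(\alpha+1)\,\Gamma(\sigma-b\pm s)}{\Gamma(\sigma)\,\Gamma(\sigma-\beta)} .
\label{table}
\end{equation}
Apply $L-\lambda_s$ to (\ref{x}), use $[L,x]=2D+\tau$, and eliminate
$\Phi_{s-1}$ by means of (\ref{x}). The result is
\begin{equation}
\bigl(D+(b+s)x\bigr)\Phi_s=\frac{(b+s)(c+s)}{2s+1}\,(\Phi_{s+1}-\Phi_s).
\label{ladder}
\end{equation}

{\bf 1.2. Regularized integrals.} Let $f$ be smooth on $[0,\infty)$. Suppose
that for $x>1$ the function $x^{\alpha+1}(1+x)^\beta f$ is a finite sum of
terms $x^\mu\times$(a power series in $1/x$) with $\mu\notin\Z$. We define
$\langle f\rangle$ as $\int_0^2f\,dm$ plus the termwise integral over
$[2,\infty)$, computed by the rule $\int_2^\infty x^{\mu-1}dx=-2^\mu/\mu$.
Integration by parts produces no boundary terms:
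\begin{equation}
\langle Df+\tau f\rangle=0,\qquad
\langle f_1Lf_2\rangle=\langle f_2Lf_1\rangle .
\label{parts}
\end{equation}
For generic parameters $\langle\Phi_s\Phi_t\Phi_u\rangle$ is the analytic
continuation of $I$ from the domain (\ref{conv}).

\smallskip

{\bf 1.3. The entire function $A$.} Define
\begin{equation}
A(s,t,u)=\frac{\Gamma(b\pm s)\,\Gamma(b\pm t)\,\Gamma(b\pm u)}
{\Gamma(\alpha+1)^3\;\Gamma(b\pm s\pm t\pm u)}\;I(s,t,u).
\label{A}
\end{equation}

{\sc Lemma 1.1.} {\it The function $A$ extends to a symmetric entire function
of $s^2,t^2,u^2$, which is holomorphic in $\alpha,\beta$ as well. Let
$\alpha,\beta$ be real, let $s,t,u\in\Sigma$, and let none of the numbers
$b\pm s\pm t\pm u$ be a nonpositive integer. Then {\rm(\ref{A})} holds with
$I$ given by the convergent integral {\rm(\ref{I})}.}

\smallskip

{\sc Proof.} Put $f=x^{\alpha+1}(1+x)^\beta\Phi_s\Phi_t\Phi_u$,
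$\vartheta=x\,d/dx$, and
$$
P_N(\vartheta)=\prod_{n=0}^{N-1}\prod_{\pm,\pm,\pm}(\vartheta+b+n\pm s\pm t\pm u).
$$
In the domain (\ref{conv}), and also on $\Sigma^3$, all the functions
$\vartheta^kf$ decay at $0$ and at $\infty$. Therefore in both cases
\begin{equation}
P_N(0)\,I=\int_0^\infty P_N(\vartheta)f\;\frac{dx}x .
\label{PN}
\end{equation}
The operator $P_N(\vartheta)$ kills the first $N$ terms of each of the eight
series for $f$ at infinity. So on a compact set of parameters
$P_N(\vartheta)f=O(x^{K-N})$, where $K$ does not depend on $N$. We first get
this for $2s,2t,2u\notin\Z$; the maximum principle in $s,t,u$ removes the
restriction. Thus (\ref{PN}) shows that $I/\Gamma(b\pm s\pm t\pm u)$ is entire.
It also proves the last assertion of the lemma.

The poles of $\Gamma(b\pm s)$ are simple and lie at $s=\pm(b+n)$,
$n=0,1,\dots$ It remains to see that $I=0$ there when the other parameters are
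generic. For such $s$ the function $\Phi_s$ is a polynomial. By (\ref{x}), $I$
is then a linear combination of the numbers $\langle\Phi_{t+j}\Phi_u\rangle$
with $j\in\Z$. They vanish by (\ref{parts}), since $\lambda_{t+j}\ne\lambda_u$.

\smallskip

{\sc Lemma 1.2.} {\it We have}
\begin{equation}
I(c,t,u)=\frac{\Gamma(\alpha+1)^2\,\Gamma(\beta\pm t\pm u)}
{\Gamma(2\beta)\,\Gamma(b\pm t)\,\Gamma(b\pm u)},\qquad
A(c,t,u)=\frac{\kappa(\beta)}{\Gamma(\alpha+1\pm t\pm u)} .
\label{atc}
\end{equation}

{\sc Proof.} It suffices to take $\alpha>-1$, $\beta>0$ and $t,u\in i\R$.
By (\ref{disc}), $I(c,t,u)=\int_0^\infty x^\alpha\Phi_t\Phi_u\,dx$.
The Mellin transform of $\Phi_t$ is
$$
\int_0^\infty x^{z-1}\Phi_t\,dx=\frac{\Gamma(\alpha+1)}{\Gamma(b\pm t)}\cdot
\frac{\Gamma(z)\,\Gamma(b-z\pm t)}{\Gamma(\alpha+1-z)},\qquad 0<\Re z<b .
$$
Parseval's formula on a line with $\max(0,c)<\Re z<\min(b,\alpha+1)$ gives
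$$
I(c,t,u)=\frac{\Gamma(\alpha+1)^2}{\Gamma(b\pm t)\Gamma(b\pm u)}\cdot
\frac1{2\pi i}\int\Gamma(b-z\pm t)\,\Gamma(z-c\pm u)\,dz .
$$
Barnes' first lemma (\cite{HTF}, 1.19) gives the first formula. The second
follows from (\ref{A}).

\Sec{Difference equations}

{\bf 2.1. The basic relation.} For Jacobi polynomials a three-term recurrence
for the linearization coefficients was found by Hylleraas \cite{Hyl}; it is
the main tool of \cite{Gas}. We need a version that treats all three
variables at once.

\smallskip

{\sc Theorem 2.1.} {\it There is a meromorphic function $Z(s,t,u)$, symmetric
and even in each variable, such that}
\begin{equation}
\frac{4g\,(b+s)(c+s)}{(s-g)(2s+1)}\,I(s+1,t,u)
=R(g+s)\,Z+\delta\,\frac{2s+2g+1}{2s+1}\,I(s,t,u).
\label{basic}
\end{equation}

{\sc Proof.} Let the parameters be generic. Put
$$
J=\langle x\Phi_s\Phi_t\Phi_u\rangle,\qquad
D_u=\langle\Phi_s\Phi_t\,D\Phi_u\rangle,\qquad
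\mu_u=\lambda_u-\lambda_s-\lambda_t ,
$$
and define $D_s,D_t,\mu_s,\mu_t$ by permutation. By (\ref{parts}),
\begin{equation}
T:=\langle\tau\Phi_s\Phi_t\Phi_u\rangle=(\alpha+1)I+(2b+1)J=-(D_s+D_t+D_u).
\label{T}
\end{equation}
Let $h=p\,\Phi_s'\Phi_t'\Phi_u$. Pair the identity
$L(\Phi_s\Phi_t)=(\lambda_s+\lambda_t)\Phi_s\Phi_t+2p\,\Phi_s'\Phi_t'$
with $\Phi_u$ and with $x\Phi_u$. We get
$$
2\langle h\rangle=\mu_uI,\qquad 2\langle xh\rangle=\mu_uJ+2D_u+T .
$$
Next, expand $\langle Dh+\tau h\rangle=0$ and remove the second derivatives by
the differential equation. Since $p'-\tau=-\alpha-(2b-1)x$, this gives
\begin{equation}
\lambda_sD_t+\lambda_tD_s-\alpha\langle h\rangle-(2b-1)\langle xh\rangle
=-\langle p^2\,\Phi_s'\Phi_t'\Phi_u'\rangle .
\label{sym}
\end{equation}
Write $\equiv$ for equality modulo symmetric functions of $s,t,u$.
By (\ref{T}),
$\lambda_sD_t+\lambda_tD_s\equiv\mu_u(D_u+T/2)$. Hence the left side of
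(\ref{sym}) is
$$
\equiv\mu_u(D_u+J+I/2)-(2b-1)D_u\equiv n_uE_u ,
$$
where
$$
E_u:=D_u+J+I/2,\qquad n_u:=\mu_u-2b+1=g^2+u^2-s^2-t^2 .
$$
The right side of (\ref{sym}) is symmetric. So we can define $Z$ by
$$
n_sE_s=n_tE_t=n_uE_u=\tfrac12\,n_sn_tn_u\,Z ,
$$
and $Z$ is symmetric and even. Put $e=n_sn_t+n_sn_u+n_tn_u$. Adding
$E_s,E_t,E_u$ and using (\ref{T}), we find
$4gJ=(1-2\alpha)I-eZ$. Now (\ref{ladder}) gives
\begin{align*}
\frac{4g(b+s)(c+s)}{2s+1}&\bigl(I(s+1,t,u)-I\bigr)
=4g\bigl(E_s+(g+s)J-I/2\bigr)\\
&=\bigl(2g\,n_tn_u-(g+s)e\bigr)Z+\bigl((g+s)(1-2\alpha)-2g\bigr)I .
\end{align*}
We have $n_t+n_u=2(g^2-s^2)$ and $n_tn_u=(g^2-s^2)^2-(t^2-u^2)^2$, whence
$$
2g\,n_tn_u-(g+s)e=(s-g)\bigl(2(g+s)^2n_s-n_tn_u\bigr)=(s-g)R(g+s).
$$
Substituting $\alpha=g+c$ and $2c=1-\delta$, we also get
$$
\frac{4g(b+s)(c+s)}{2s+1}+(g+s)(1-2\alpha)-2g
=\delta\,\frac{(s-g)(2s+2g+1)}{2s+1}.
$$
Division by $s-g$ gives (\ref{basic}).

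\smallskip

{\bf 2.2. The equation in one variable.} When $t,u$ are fixed, we write
$A(s)=A(s,t,u)$.

\smallskip

{\sc Corollary 2.2.} {\it There is a rational function $\omega$ of $s,t,u,b$,
independent of $c$, such that}
\begin{equation}
\frac{(s+c)R(b+s)}{2s+1}A(s+1)-\frac{(s-c)R(b-s)}{2s-1}A(s-1)
=\delta\,\omega\,A(s).
\label{eq}
\end{equation}

{\sc Proof.} Under $s\mapsto s+1$ the quotient $I/A$ is multiplied by
$\frac{(g-s)R(b+s)}{(b+s)R(g-s)}$. So (\ref{basic}) can be written as
$$
\frac{4g(s+c)R(b+s)A(s+1)+\delta(2s+2g+1)R(g-s)A(s)}{2s+1}
=-R(g+s)R(g-s)\frac{ZA}I .
$$
The right side is even in $s$, hence so is the left side. This is (\ref{eq}).

\Sec{A quadratic identity}

{\bf 3.1. Asymptotics.} Throughout this subsection $\Im s\to+\infty$ and
$\Re s$ is bounded. Stirling's formula gives
\begin{equation}
\Gamma(a\pm s)=2\pi(-is)^{2a-1}e^{\pi is}\bigl(1+O(1/|s|)\bigr).
\label{stir}
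\end{equation}

{\sc Lemma 3.1.} {\it Locally uniformly in the parameters, subject to
$|\Re t|+|\Re u|<\Re b$, we have}
\begin{equation}
A(s)=\frac1{4\pi^2}\,(-is)^{-4\alpha-2}e^{-2\pi is}
\bigl(\kappa(\beta)+O(1/|s|)\bigr).
\label{asym}
\end{equation}

{\sc Proof.} The remainder is holomorphic in $\beta,t,u$. By the maximum
principle we may assume that $2\beta,2t,2u\notin\Z$.

Let $f(y)=\Phi_t(y-1)\Phi_u(y-1)$. The hypergeometric equation has singular
points $y=0,1,\infty$, and $f$ is regular at $y=1$. So $f$ is holomorphic in
the sector $|\arg y|<2\pi$ of the logarithmic surface. Near infinity it is a
sum of terms $y^{-2b\pm t\pm u}\times$(a power series in $1/y$). Near zero
$$
f=f_0+y^{-\beta}f_1+y^{-2\beta}f_2,\qquad
f_2(0)=\frac{\Gamma(\alpha+1)^2\,\Gamma(\beta)^2}{\Gamma(b\pm t)\Gamma(b\pm u)},
$$
where $f_0,f_1,f_2$ are power series.

To separate the two ends, put
$\chi(y)=\pi^{-1/2}\int_{\ln y}^\infty e^{-v^2}dv$. In our sector $\chi$
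decays faster than any power at infinity, and $1-\chi$ does so at zero.
Let $M_0(\sigma)$ and $M_1(\sigma)$ be the Mellin transforms of $\chi f$ and
$(1-\chi)f$. Both are meromorphic in the plane. The poles of $M_0$ are simple
and lie at $-n$, $\beta-n$, $2\beta-n$; the poles of $M_1$ lie at
$2b\pm t\pm u+n$; here $n=0,1,\dots$ Rotating the ray of integration, we see
that $M_k=O(e^{-3\pi|\Im\sigma|/2})$ at infinity in every vertical strip.
Therefore in such strips
$$
N_k(\sigma):=\frac{M_k(\sigma)}{\Gamma(\sigma)\Gamma(\sigma-\beta)}
=O(e^{-|\Im\sigma|}).
$$
The only poles of $N_0$ are the points $2\beta-n$. For $s\in i\R$, Mellin
inversion and (\ref{table}) give
$$
I(s,t,u)=\frac{\Gamma(\alpha+1)}{2\pi i}\sum_{k=0,1}\;
\int_{\Re\sigma=\gamma_k}N_k(\sigma)\,\Gamma(\sigma-b\pm s)\,d\sigma ,
$$
where $\gamma_0$ is large and $\gamma_1$ is slightly greater than $\Re b$.

Fix a large $K$, and let $s$ be close to $i\nu$ with $\nu$ large. In the
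$k$th integral move the part $|\Im\sigma|\le\nu/2$ of the contour to the line
$\Re\sigma=\min(\gamma_k,2\Re\beta-1/2)$. Move the rest to the line
$\Re\sigma=K$, and join the pieces by horizontal segments. The only pole
crossed is the pole of $N_0$ at $2\beta$, with residue
$f_2(0)/(\Gamma(2\beta)\Gamma(\beta))$. By analytic continuation the new
formula holds for $\Im s=\nu$, $|\Re s|\le K-\Re b-1$.

On the middle piece
$\Gamma(\sigma-b\pm s)=O(\nu^{2\Re(\sigma-b)-1}e^{-\pi\nu})$, which is
$O(1/\nu)$ times $\Gamma(2\beta-b\pm s)$. On the other pieces
$\Gamma(\sigma-b\pm s)=O(|\sigma|^{C}e^{-\pi\nu})$ for some $C$, and the decay
of $N_k$ makes their contribution exponentially smaller. Thus
\begin{equation}
I(s,t,u)=\frac{\Gamma(\alpha+1)^3\,\Gamma(2\beta-b\pm s)}
{\Gamma(b\pm t)\,\Gamma(b\pm u)}\bigl(\kappa(\beta)+O(1/|s|)\bigr).
\label{Iasym}
\end{equation}
Now (\ref{asym}) follows from (\ref{A}) and (\ref{stir}).

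\smallskip

{\bf 3.2. The identity.} Let $\alpha,\beta>-1$ and $b>0$. Denote by $B$ the
function $A$ for the pair $(\beta,\alpha)$. The interchange of $\alpha$ and
$\beta$ preserves $b$, replaces $c$ by $1-c$, and changes the sign of $\delta$.

\smallskip

{\sc Theorem 3.2.} {\it For all complex $s,t,u$,
\begin{equation}
(s+c)\,A(s+1)B(s)+(s+1-c)\,A(s)B(s+1)=(2s+1)\,W(s),
\label{quad}
\end{equation}
where}
$$
W(s)=\frac{\kappa(\alpha)\,\kappa(\beta)}
{\Gamma(b+1+s\pm t\pm u)\,\Gamma(b-s\pm t\pm u)} .
$$

{\sc Proof.} We may take $t,u\in i\R$. The left side of (\ref{quad}) changes
sign under $s\mapsto-1-s$. So it equals $(2s+1)V(s)$, where $V$ is entire and
$V(-1-s)=V(s)$. Multiply (\ref{eq}) by $B(s)$, multiply the corresponding
equation for $B$ by $A(s)$, and add. The right sides cancel, and we obtain
$$
R(b+s)V(s)=R(b-s)V(s-1).
$$
(This is derived for generic parameters and holds for all by continuity.)
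Hence the function
$$
\Gamma(b+1+s\pm t\pm u)\,\Gamma(b-s\pm t\pm u)\,V(s)
$$
has period 1. It has no poles for $-1\le\Re s\le0$, so it is entire.
By (\ref{stir}), the product of the eight $\Gamma$-functions is asymptotic to
$(2\pi)^4(-is)^{8b}e^{4\pi is}$. By (\ref{asym}),
$$
V(s)=(2\pi)^{-4}(-is)^{-8b}e^{-4\pi is}
\bigl(\kappa(\alpha)\kappa(\beta)+o(1)\bigr).
$$
So our periodic function tends to $\kappa(\alpha)\kappa(\beta)$ as
$\Im s\to+\infty$, and by symmetry as $\Im s\to-\infty$. By Liouville's
theorem it is constant.

\smallskip

{\sc Remark.} The constant can be checked independently. At $s=-c$ the
identity says that $A(c)B(1-c)=W(-c)$, which agrees with (\ref{atc}).

\smallskip

Put $A_j=A(s_j)$ and $B_j=B(s_j)$. At $s=s_{j-1}$ the identity (\ref{quad})
becomes
\begin{equation}
(\delta-j)\,A_jB_{j-1}=j\,A_{j-1}B_j+(\delta-2j)\,W(s_{j-1}).
\label{lattice}
\end{equation}

\Sec{Zeros in a half-strip. The continuous spectrum}

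{\bf 4.1. The deformation.} Fix $\alpha>-1/2$, a point
$u\in i\R\setminus\{0\}$, and an integer $m\ge0$. We let the real numbers $c$
and $t^2$ vary in the connected set
$$
{\cal P}=\bigl\{(c,t^2):\ |c+m|<1/2,\quad t^2\le\min(c,0)^2\bigr\},
$$
and put $\beta=\alpha+1-2c$. The point $c=t=-m$ will be called the
{\it base point}. On $\cal P$ we have $\beta>\alpha$, so
$\kappa(\alpha),\kappa(\beta)>0$. Since $b=\alpha+1-c$, we also have
\begin{equation}
b-|\Re t|\ge\min(b,\alpha+1)>0 .
\label{bt}
\end{equation}
In particular, Lemma 3.1 applies to $A$ and $B$. Both are entire functions of
$s^2$ and are real for real $s^2$.

Let $a>0$. Then $\Gamma(a\pm t\pm u)$ is finite and positive. Indeed, its
factors form complex conjugate pairs; their arguments are nonreal if $t$ is
real, and have positive real part if $t$ is imaginary. Also,
$\delta-2j=1-2s_j>0$ for $j\le m$. Hence, by (\ref{atc}) and the formula
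for $W$,
\begin{equation}
A_0>0,\qquad (\delta-2j)\,W(s_{j-1})>0\quad\mbox{for }1\le j\le m .
\label{signs}
\end{equation}

{\bf 4.2. The quotient $U$.} Define
$$
\Pi=\{0<\Re s<1/2,\ \Im s>0\},\qquad C(s)=\Gamma(1-c\pm s)\,B(s),\qquad U=C/A .
$$
Since $1-c>1/2$, the factor $\Gamma(1-c\pm s)$ has no zeros or poles in
$\overline\Pi$. It is positive for real $s^2\le1/4$. By Lemma 3.1 and
(\ref{stir}), in $\overline\Pi$ we have
\begin{equation}
A(s)\ne0\ \mbox{ for large }\Im s,\qquad U(s)\to0\ \mbox{ as }\Im s\to\infty ,
\label{infty}
\end{equation}
locally uniformly on $\cal P$.

The proof of the next lemma is a variant of the classical Hermite--Biehler
argument.

\smallskip

{\sc Lemma 4.1.} {\it Regard $A$, $B$, $U$ as functions of
$s^2\in(-\infty,1/4)$. At every point of $\cal P$ the zeros of $A$ and of $B$
on this interval are simple, and $U$ is strictly increasing between its poles.}

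\smallskip

{\sc Proof.} a) {\it $A$ and $B$ have no common zeros in $\overline\Pi$.}
Let $z$ be such a zero. The left side of (\ref{quad}) vanishes at $s=z-1$.
If $z=1/2$, it vanishes to second order, because $A$ and $B$ are even. In
either case $W(z-1)=0$. But by (\ref{bt}) all the $\Gamma$-functions in
$W(z-1)$ have arguments with positive real part. This is a contradiction.

b) {\it $\Im(\overline AC)>0$ at the points $1/2+iy$, $y>0$.}
Put $s=-1/2+iy$ in (\ref{quad}). The values of $A$ and $B$ at $s$ are
conjugate to their values at $s+1$. Therefore
$$
\Im\bigl[(\delta/2+iy)\,\overline{A(s+1)}\,B(s+1)\bigr]
=\frac{y\,\kappa(\alpha)\kappa(\beta)}{\Gamma(b+\frac12\pm iy\pm t\pm u)}>0 .
$$
It remains to note that
$\Gamma(1-c\pm(s+1))=(\delta/2+iy)\,|\Gamma(\delta/2+iy)|^2$.

c) {\it In $\Pi$ the function $U$ takes no values in the lower half-plane.}
Fix $\zeta$ with $\Im\zeta<0$ and consider $C-\zeta A$. On the left and lower
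sides of $\Pi$ the functions $A,C$ are real, so by a) there are no zeros there.
By b) there are none on the right side. By (\ref{infty}) there are none for
large $\Im s$, locally uniformly on $\cal P$. By the argument principle, the
number of zeros of $C-\zeta A$ in $\Pi$ is constant on $\cal P$.

At the base point, (\ref{atc}) and the symmetry of $A$ give
\begin{equation}
A(s)=\kappa(\beta)/\Gamma(\alpha+1\pm s\pm u).
\label{base}
\end{equation}
This function has no zeros in $\overline\Pi$, because $\alpha+1>1/2$. So
$\Im U$ is harmonic in $\Pi$, nonnegative on the boundary, and tends to zero at
infinity. Hence $\Im U\ge0$ in $\Pi$, and the number of zeros is 0.

d) As a function of $s^2$, the quotient $U$ is meromorphic and nonconstant
near $(-\infty,1/4)$ and real on this interval. By c), $\Im U\ge0$ just above
the interval. Such a function has only simple poles on the interval and has a
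positive derivative at its other points. Together with a) this proves the lemma.

\smallskip

{\bf 4.3. Positivity.} Let
$$
\Lambda=\{s:\ s^2\in\R,\ s^2\le s_m^2\}\cup\{s_0,\dots,s_m\}.
$$
Note that $s_m^2<1/4$ and $\Sigma\subset\Lambda$.

\smallskip

{\sc Theorem 4.2.} {\it At every point of $\cal P$, the functions $A$ and $B$
are positive on $\Lambda$.}

\smallskip

{\sc Proof.} Let ${\cal P}_+\subset\cal P$ be the set where this is true.
It is open, since for large $s\in i\R$ both functions are positive by Lemma
3.1, locally uniformly on $\cal P$.

We use the following observation twice. Suppose that $A>0$ on the ray
$s^2\le s_m^2$. Then $U$ has no poles there, and by Lemma 4.1 and
(\ref{infty}) it increases strictly from the limit 0 at $-\infty$. So $B>0$ on
this ray, and in particular $B_m>0$.

At the base point $A>0$ on $\Lambda$ by (\ref{base}). Thus $B>0$ on the ray.
By (\ref{lattice}) and (\ref{signs}), $B_j>0$ implies $B_{j-1}>0$ for
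$j=m,\dots,1$. So ${\cal P}_+$ is nonempty.

At a limit point of ${\cal P}_+$ in $\cal P$ we have $A,B\ge0$ on $\Lambda$.
By (\ref{signs}) the right side of (\ref{lattice}) is positive for
$1\le j\le m$. Hence $A_1,\dots,A_m$ and $B_0,\dots,B_{m-1}$ are positive;
and $A_0>0$ always. A zero of the nonnegative function $A$ with $s^2<s_m^2$
would be multiple, which Lemma 4.1 forbids. So $A>0$ on the whole ray, and
then $B>0$ on it too. Thus ${\cal P}_+$ is closed, and ${\cal P}_+=\cal P$.

\smallskip

{\sc Corollary 4.3.} {\it If $\alpha,\beta\ge-1/2$, then $I(s,t,u)\ge0$ for
$s,t\in\Sigma$ and $u\in i\R$.}

\smallskip

{\sc Proof.} The integral (\ref{I}) is continuous in $\alpha,\beta$ and in the
imaginary arguments, the indices $j$ of the discrete arguments being fixed.
So we may assume that $\alpha,\beta>-1/2$, $\delta\notin\Z$ and $u\ne0$.
The $\Gamma$-factors in (\ref{A}) are then finite and positive: we have
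$|s_j|<b$, and the factors of $\Gamma(b\pm s\pm t\pm u)$ form conjugate pairs
as in 4.1.

If $\beta>\alpha$, choose $m$ with $|c+m|<1/2$. Then $(c,t^2)\in\cal P$ and
$s\in\Lambda$, so $A>0$. If $\beta<\alpha$, then $\Sigma=i\R$, and we apply the
assertion about $B$ to the pair $(\beta,\alpha)$.

\Sec{The discrete spectrum}

In this section $\alpha\ge-1/2$ and $c<0$. We write
$I_{jkl}=I(s_j,s_k,s_l)$, where $s_j,s_k,s_l<0$.

\smallskip

{\bf 5.1. The integral $I_{111}$.} The point $s_1$ belongs to $\Sigma$ exactly
when $\beta>\alpha+3$. Put $a=\alpha+1$ and $y=\delta-2$. By (\ref{disc}),
$$
I_{111}=\int_0^\infty\Bigl(1-\frac{yx}a\Bigr)^3x^{a-1}(1+x)^{-2\beta}dx .
$$
Adding the four beta integrals, we get
\begin{equation}
I_{111}=\frac{\Gamma(a)\,\Gamma(2\beta-a-3)}{a^2\,\Gamma(2\beta)}\,
(\beta-1)\,q(\alpha,\beta),
\label{111}
\end{equation}
where the polynomial (\ref{q}) appears in the form
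$$
q=(a^2+3a-2)\,y^2+a(2a^2+3a-1)\,y+a^4-a^2 .
$$
So $I_{111}$ has the sign of $q$.

For $a\ge1/2$ the coefficient of $y$ is positive, and at $y=1$ we have
$q=(a^2+a+1)^2-3>0$. The leading coefficient is nonnegative if and only if
$\alpha\ge\alpha_0$. In that case $q>0$ for all $y\ge1$. If $\alpha<\alpha_0$,
then $q$ has exactly one root with $y>1$, and this root depends continuously
on $\alpha$. This justifies the description of the region in 0.2.

\smallskip

{\bf 5.2. The other integrals.} We argue by induction. When the spectral
parameters are small we use the quadratic identity. Otherwise we use a
recurrence that shifts two different indices, a device applied in \cite{GRZ}
to the integrals (\ref{lag}).

\smallskip

{\sc Theorem 5.1.} {\it If $\beta\le\alpha+3$ or $q(\alpha,\beta)\ge0$, then
all $I_{jkl}$ are nonnegative.}

\smallskip

{\sc Proof.} By 5.1 and continuity we may assume that $1,\alpha,\beta$ are
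linearly independent over $\Q$, and that $q>0$ if $\beta>\alpha+3$. Then the
numbers $b\pm s_j\pm s_k\pm s_l$ are not integers. By Lemma 1.1 the
meromorphic function $I$ is regular at $(s_j,s_k,s_l)$, and its value is the
convergent integral. We prove that all $I_{jkl}$ are positive, by induction on
the sum of the indices.

If one index is zero, we use (\ref{atc}). All the $\Gamma$-functions there have
positive arguments, since $|s_j|\le|c|<b$ and $2|c|=\delta-1<\beta$. For
$I_{111}$ we use (\ref{111}). Any other triple can be written as $(j+1,k,l)$ with
$$
j+1\ge k\ge l\ge1,\qquad j\ge1 .
$$
Put $s=s_j$, $t=s_k$, $u=s_l$, and $X=-(g+s+t+u)$. Recall that $s+1,t,u<0$.
By the induction hypothesis, $I_{jkl}$ and $I_{j,k-1,l}$ are positive.

\smallskip

{\it Case $X\le0$.} Here $|s|+|t|+|u|<b$. Thus both $(s,t,u)$ and $(s+1,t,u)$
lie in the domain (\ref{conv}), and all the $\Gamma$-functions in (\ref{A}) at
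these points and in $W(s)$ have positive arguments. For $v\ge0$ the Jacobi
function of the pair $(\beta,\alpha)$ is
$$
\F(b+v,b-v;\beta+1;-x)=(1+x)^{-b-v}
\F\Bigl(b+v,\,1-c+v;\,\beta+1;\,\frac x{1+x}\Bigr)>0 .
$$
It is even in $v$. Hence $B_j$ and $B_{j+1}$ are positive multiples of
convergent integrals of positive functions. Also $A_j>0$ and
$\delta>2j+2$. Now (\ref{lattice}), with $j+1$ in place of $j$, gives
$A_{j+1}>0$. So $I_{j+1,k,l}>0$.

\smallskip

{\it Case $X>0$.} Put
\begin{align*}
\xi&=g+s+t-u=\alpha+j+k-l, & \eta&=g-s-t+u,\\
z&=g+1+s-t+u=\alpha+1+j-k+l, & Y&=g-s-t-u .
\end{align*}
Write (\ref{basic}) for the triples $(s,t,u)$ and $(-t,s,u)$. With
$Z_1=\bigl((g+s-t)^2-u^2\bigr)Z$, the two relations are
\begin{align*}
a_1I(s+1,t,u)&=X\xi\,Z_1+\delta\,\frac{\xi+z}{-2s-1}\,I, &
a_1&=\frac{4g(b+s)(c+s)}{(g-s)(2s+1)},\\
a_2I(s,t-1,u)&=Y\eta\,Z_1+\delta\,\frac{Y+z}{1-2t}\,I, &
a_2&=\frac{4g(b-t)(t-c)}{(g+t)(1-2t)} .
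\end{align*}
We eliminate $Z_1$ from these identities of meromorphic functions and then
evaluate at our point:
\begin{equation}
Y\eta\,a_1\,I_{j+1,k,l}=X\xi\,a_2\,I_{j,k-1,l}
+\delta\Bigl[\frac{(\xi+z)Y\eta}{-2s-1}-\frac{(Y+z)\xi X}{1-2t}\Bigr]I_{jkl}.
\label{rec}
\end{equation}
Since $c<-2$, we have $g=\alpha-c>0$. Moreover $b+s>0$, $c+s<0$, $2s+1<0$,
$t-c=k$ and $g+t=\alpha+k$. So $a_1,a_2>0$. The conditions on $j,k,l$ give
$\xi>0$, $z>0$, and
$$
Y-\xi=-2(s+t)>0,\qquad \eta-X=2(\alpha+l)>0,\qquad 0<-2s-1\le1-2t .
$$
In particular $(\xi+z)Y>(Y+z)\xi$. Thus the bracket in (\ref{rec}) is
positive, as are the other coefficients. Hence $I_{j+1,k,l}>0$.

\Sec{Necessity. End of the proofs}

{\bf 6.1. Logarithmic convexity.} We return to arbitrary real $\alpha>-1$,
$b>0$, and use two known estimates. First, for some $N$,
\begin{equation}
|\Phi_{i\nu}(x)|\le{\rm const}\cdot(1+\nu)^N\bigl(1+\ln(1+x)\bigr)(1+x)^{-b},
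\qquad x\ge0,\ \nu\ge0,
\label{bound}
\end{equation}
see \cite{K1}, \S2. Second, for fixed $\theta\in(0,\pi/2)$ and
$\nu\to+\infty$, Watson's formula (\cite{HTF}, 2.3.2) gives
\begin{equation}
\Phi_{i\nu}(-\sin^2\theta)\sim{\rm const}\cdot\nu^{-\alpha-1/2}\,
h(\theta)\,e^{2\nu\theta},\qquad
h(\theta)=(\sin\theta)^{-\alpha-1/2}(\cos\theta)^{-\beta-1/2},
\label{watson}
\end{equation}
with a positive constant independent of $\theta$.

\smallskip

{\sc Proposition 6.1.} {\it If $I\ge0$ on $(i\R)^3$, then
$\alpha,\beta\ge-1/2$.}

\smallskip

{\sc Proof.} For $\lambda>0$ we have $\Phi_{i\lambda}^2\in L^2(dm)$, so by
(\ref{inv})
\begin{equation}
\Phi_{i\lambda}(x)^2=\int_\Sigma I(s,i\lambda,i\lambda)\,\Phi_s(x)\,d\pi(s).
\label{square}
\end{equation}
The Taylor coefficients of $\Phi_{i\nu}(-x)$ are positive. Hence
$|\Phi_{i\nu}(x)|\le\Phi_{i\nu}(-|x|)$ for $|x|<1$. By (\ref{Iasym}), for fixed
$\lambda$ the function $I(i\nu,i\lambda,i\lambda)$ is at most a power of $\nu$
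times $e^{-\pi\nu}$. Together with (\ref{watson}) this shows that the integral
in (\ref{square}) converges locally uniformly in the disk $|x|<1$. So
(\ref{square}) holds in this disk.

Take $\theta_1,\theta_2\in(0,\pi/2)$ and put
$$
\theta_0=\frac{\theta_1+\theta_2}2,\qquad
\varphi_k(\nu)=\Phi_{i\nu}(-\sin^2\theta_k)>0,\qquad
r=\frac{h(\theta_0)}{\sqrt{h(\theta_1)h(\theta_2)}} .
$$
By (\ref{watson}), $\varphi_0/\sqrt{\varphi_1\varphi_2}\to r$. Given
$\varepsilon>0$, choose $K$ so that
$\varphi_0\le(r+\varepsilon)\sqrt{\varphi_1\varphi_2}$ for $\nu\ge K$.

Let $\lambda\to\infty$ in (\ref{square}) with $x=-\sin^2\theta_k$. The left
side grows exponentially. By (\ref{bound}), the discrete spectrum and the
segment $[0,iK]$ contribute only $O(\lambda^{2N})$. Therefore
$$
\varphi_k(\lambda)^2\,(1+o(1))=\int_K^\infty\varphi_k(\nu)\,d\mu_\lambda(\nu),
\qquad k=0,1,2,
$$
where $d\mu_\lambda(\nu)=I(i\nu,i\lambda,i\lambda)\,d\pi(i\nu)$ is a positive
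measure. The Cauchy--Schwarz inequality gives $r^2\le r+\varepsilon$ in the
limit. So $r\le1$, that is, $\ln h$ is convex. This means that
$$
\frac{\alpha+1/2}{\sin^2\theta}+\frac{\beta+1/2}{\cos^2\theta}\ge0,\qquad
0<\theta<\pi/2 .
$$
Let $\theta\to0$ and $\theta\to\pi/2$.

\smallskip

{\bf 6.2. Proofs of Theorems A and B.} In Theorem A, (ii) contains (i).
Proposition 6.1 shows that (i) implies (iii), and Corollary 4.3 shows that
(iii) implies (ii).

The conditions of Theorem B are necessary by Proposition 6.1 and formula
(\ref{111}). They are sufficient by Corollary 4.3 if at least one of $s,t,u$
is imaginary, and by Theorem 5.1 otherwise.

\end{document}
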